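\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\conj}{conj}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

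\title{Tropical Hurwitz numbers over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tropical geometry, Hurwitz numbers, quadratic forms}

\begin{document}

\begin{abstract}
We extend the correspondence theorem of Markwig and Rau from the real numbers to ground fields whose characteristic is zero or exceeds the degree. We also attach a quadratic form to every ramified cover and compute the sum of these forms tropically. For covers of $\PP^1$, this sum does not depend on the position of the branch points. Over finite, local and global fields the same holds for targets of every positive genus, and the sum does not depend on the target curve either.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Result}
Markwig and Rau \cite[Theorem 4.1]{MR} express real Hurwitz numbers as weighted counts of real tropical covers. These numbers change when the branch points move, so a tropical target only computes the numbers of the real curves glued from it. They ask whether signs can remove this dependence for general Hurwitz numbers, and what such signs mean tropically.

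We treat both the theorem and the question over fields of characteristic $0$ or greater than the degree. The genera and the ramification profiles are arbitrary, and the branch points need not be rational. To a curve $X$ over $K$ with ramification data we attach a class $Q(X)$ in the Grothendieck--Witt ring $\GW(K)$, the \emph{Hurwitz form}. Up to explicit powers of $2$, and in the absence of automorphisms, its rank is the complex Hurwitz number and its signature over $\R$ is a signed count of real covers. We prove the following.
\begin{enumerate}
\item For a curve with stable reduction, the number of covers defined over the ground field (for instance a $p$-adic field) and the form $Q(X)$ are both sums over tropical covers (Theorem \ref{thm:corr}). The case of real Puiseux series is the theorem of \cite{MR}.
\item For $X=\PP^1$, the form $Q(X)$ is independent of the position of the branch points, over every field. In positive genus it is independent of the branch points and of $X$ itself whenever $I^3(K)$ is torsion-free, where $I(K)\subset\GW(K)$ is the ideal of classes of rank zero. This includes all finite, local and global fields (Theorem \ref{thm:inv}).
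\item Consequently, over a number field or $\Q_p$, \emph{any} tropical curve of genus $h\geq1$ computes the Hurwitz form of \emph{every} curve of genus $h$, whether or not it is close to a tropical limit (Corollary \ref{cor:any}). Over $\R$ we obtain a signed count, with a tropical formula, which depends neither on the real structure of the target nor on the distribution of the real branch points over its ovals (Corollary \ref{cor:real}).
\end{enumerate}

There are two limitations. In positive genus over a general field, we prove invariance only up to a torsion element of $I^3(K)$, and we do not know whether this element can be non-zero. Moreover, $Q(X)$ is hyperbolic for certain profiles, for example if there is a rational simple branch point. In positive genus every invariant signed count has to vanish in that case (Remark \ref{rem:forced}).

\subsection{Motivation and background}

\subsubsection{Tropical Hurwitz numbers}
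Complex Hurwitz numbers were computed tropically in \cite{CJM,BBM,CMR}. The lifts of a tame admissible cover were classified by Sa\"idi, Wewers and Amini--Baker--Brugall\'e--Rabinoff \cite{Sa,We,ABBR}. The count of rational covers in Theorem \ref{thm:corr}(a) follows from their classification by keeping track of the Galois action. The main new ingredients here are the weight of a cover and its behaviour at nodes of even ramification index.

\subsubsection{Signed and quadratic counts}
Invariant signed counts with real branch points were found for polynomials by Itenberg and Zvonkine \cite{IZ}, and for rational functions with one additional simple pole by El Hilany and Rau \cite{ER}. For targets of any genus but without real branch points, Georgieva--Ionel and Guidoni \cite{GI,Gu} obtained signed counts that are independent of the real structure. Our sign is different from these. It was suggested by the multiplicity-free signed action of $S_d$ on its involutions \cite{IRS,APR}, viewed as a twist in the sense of Dijkgraaf and Witten \cite{DW}. The proofs use neither of these theories.

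Counts of rational curves with values in $\GW(K)$ are constructed and studied in \cite{Le,KLSW,BRW} and tropicalized in \cite{JP}. The idea of proving invariance by showing that a form is unramified comes from there and from Serre's work on covers with odd ramification \cite{Ser}. In positive genus we also use results on the Picard and Brauer groups of the moduli stack of stable curves \cite{FV,BI}.

\subsection{Organization of this paper}
Section \ref{sec:covers} defines Hurwitz forms and identifies their signatures. Section \ref{sec:trop} sets up the tropical side. The correspondence theorem is proved in Section \ref{sec:corr}. In Section \ref{sec:inv} we deduce the invariance statements and give examples.

\section{Covers and Hurwitz forms}\label{sec:covers}

Fix a degree $d\geq2$. \emph{All fields, including residue fields, have characteristic $0$ or greater than $d$.} We write $\bar K$ for a separable closure of $K$ and $G_K$ for its Galois group. A \emph{form} is a non-degenerate symmetric bilinear form. We usually describe a form over $K$ as a form over $\bar K$ with a continuous semilinear action of $G_K$. The hyperbolic plane is denoted by $\mathbb H$. For standard facts on forms we refer to \cite{Lam}.

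A \emph{ramification datum} over $K$ is a finite \'etale $K$-scheme $P$ with a $G_K$-invariant choice of a partition $\mu_p$ of $d$ for every $p\in P(\bar K)$. In addition, a $G_K$-stable set of points with $\mu_p=(1,\ldots,1)$ may be declared \emph{framed}. A \emph{marked curve} is a smooth projective geometrically connected curve $X$ of genus $h$ with an embedding $P\subset X$. We put $n=|P(\bar K)|$ and assume $2h-2+n>0$.

A \emph{cover} of $X$ is a finite map $f:Y\to X_{\bar K}$ of degree $d$ from a smooth connected curve, \'etale outside $P$ and with profile $\mu_p$ over $p$, together with a numbering of the fibre over each framed point. The covers form a finite groupoid $\mathcal H(X)$ on which $G_K$ acts. A framed geometric point removes all automorphisms and multiplies the weighted number of covers by $d!$.

\begin{definition}
Let $\Gamma\subset G_K$ be a closed, topologically finitely generated subgroup. The \emph{Hurwitz number} $H^\Gamma(X)$ is the number of isomorphism classes of covers with a continuous semilinear action of $\Gamma$, that is, of covers over the fixed field of $\Gamma$. Each is weighted by the inverse of its number of equivariant automorphisms.
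\end{definition}

The trivial group gives the complex Hurwitz number $H^\C$, the group $G_\R$ gives the real Hurwitz number $H^\R$ of \cite{MR}, and $G_{\Q_p}$ counts covers over $\Q_p$.

We turn to the weights. Let $M$ be a line bundle on a flat projective nodal curve over a field or a discrete valuation ring. Its Deligne pairing $\la M,M\ra$ \cite[\S6]{De} is a free module of rank one whose formation commutes with base change. It is generated by any symbol $\la a,b\ra$, where $a,b$ are rational sections of $M$ whose divisors $A,B$ are flat over the base and disjoint. The relations are
\[
\la ga,b\ra=g(B)\la a,b\ra,\qquad \la a,gb\ra=g(A)\la a,b\ra ,
\]
where a rational function $g$ is evaluated on divisors multiplicatively. The divisors can be chosen to avoid any given finite set of closed points.

Let $f:Y\to X$ be a finite map of degree at most $d$ between smooth projective curves over $\bar K$, \'etale outside a finite set of $\bar K$-points. We allow $Y$ to be disconnected. Let $E\subset Y$ be the set of points of even ramification index. Let $Z$ be the normalization of the union of the non-diagonal components of $Y\times_XY$, and let $s$ be the involution of $Z$ exchanging the factors.

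If $f$ has the form $u\mapsto u^\omega$ at $x$, the branches of $Z$ over $(x,x)$ are the graphs of $u\mapsto\zeta u$ with $\zeta^\omega=1$, $\zeta\neq1$, and $s$ inverts $\zeta$. Hence the first projection identifies the fixed points of $s$ with $E$, and it is \'etale at these points. Let $\pi:Z\to Z'=Z/s$ be the quotient and let $M\subset\pi_*\mathcal O_Z$ be the line bundle of anti-invariant functions. We set
\[
\delta(f)=\la M,M\ra .
\]
If $Z$ is empty, this is $\bar K$. A rational section $a$ of $M$ is a function on $Z$, and $a^2$ is a function on $Z'$ with divisor $2A+\pi(E)$. If $B$ avoids $\pi(E)$, then $b$ has a simple zero at each $x\in E$.

\begin{lemma}\label{lem:q}
The formula
\[
q_f(\la a,b\ra)=a^2(B)\cdot\bigotimes_{x\in E}(db_x)^{-1},
\]
for $A$, $B$ and $\pi(E)$ pairwise disjoint, defines a non-zero quadratic map $q_f:\delta(f)\to\bigotimes_{x\in E}T_xY$. The pair $(\delta(f),q_f)$ is canonically the tensor product of the corresponding pairs for the components of $Y$.
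\end{lemma}

\begin{proof}
Replacing $a$ by $ga$ multiplies the right hand side by $g(B)^2$. By Weil reciprocity, replacing $b$ by $gb$ multiplies it by
\[
a^2(\operatorname{div}g)/g(\pi(E))=g(2A+\pi(E))/g(\pi(E))=g(A)^2 .
\]
So $q_f$ respects the relations. Two different components $Y_1,Y_2$ contribute to $Z'$ the normalization of $Y_1\times_XY_2$, over which $\pi$ is trivial. There $M$ is generated by the function $a=\pm(1,-1)$. The symbol $\la a,a\ra$ does not depend on the sign, and $q_f$ takes the value $1$ on it.
\end{proof}

The plane $\bar K\oplus T_x^*Y$ carries the $T_x^*Y$-valued form $((c,\xi),(c',\xi'))\mapsto c\xi'+c'\xi$. Therefore the \emph{weight}
\[
w(f)=\delta(f)\otimes\bigotimes_{x\in E}(\bar K\oplus T_x^*Y)
\]
is a form with values in $\bar K$. For a cover of a marked curve its rank is $2^\nu$, where $\nu$ is the total number of even parts of the $\mu_p$.

We add up weights as follows. Let $\mathcal G$ be a finite groupoid whose automorphism groups have invertible order, and let $w$ be a functor from $\mathcal G$ to vector spaces. We put $\int_{\mathcal G}w=\bigoplus_{[g]}w(g)^{\Aut g}$, the space of families $(x_g)$ compatible with all isomorphisms. A perfect pairing between $w$ and $w'$ induces the perfect pairing $\sum_{[g]}(x_g,x'_g)/|\Aut g|$ between $\int w$ and $\int w'$. Like weighted cardinalities, these integrals are multiplicative for products of groupoids and can be computed fibrewise along a functor. All groups that occur below embed in products of copies of $S_d$.

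\begin{definition}
The \emph{Hurwitz form} of $X$ is $Q(X)=\int_{\mathcal H(X)}w$ with its natural action of $G_K$, regarded as an element of $\GW(K)$.
\end{definition}

\begin{remark}\label{rem:basic}
The Hurwitz form commutes with field extensions. If the covers have no automorphisms, then $Q(X)=\sum\Tr_{K(f)/K}w(f)$, summed over the Galois orbits of covers, and its rank is $2^\nu H^\C$.

Suppose that an even number occurs an odd number $m$ of times in $\mu_p$ for some $p\in P(K)$. Grade $w(f)$ by the number $i$ of cotangent factors at these $m$ points. Degree $i$ pairs only with degree $m-i$, so $Q(X)$ is hyperbolic.
\end{remark}

Now let $f$ be a real cover. A \emph{fold} is a real point of $E$. If there are no folds, the closure of $f^{-1}(X(\R))\setminus Y(\R)$ is a union of immersed circles, which go straight through the ramification points. Let $c(f)$ be their number. Via $y\mapsto(y,\bar y)$, they correspond to the components of the fixed locus of $s\circ\conj$ on $Z$.

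\begin{proposition}\label{prop:sign}
The signature of $w(f)$ is $0$ if $f$ has a fold, and $2^{\nu/2}(-1)^{c(f)}$ otherwise.
\end{proposition}

\begin{proof}
A fold contributes a tensor factor $\mathbb H$. Assume there is none, and trivialize the lines $T_xY$, $x\in E$, by conjugate pairs of vectors. Each pair contributes the tensor square of a complex plane, with conjugation exchanging the factors. This has signature $2$.

For real $a,b$, the sign of $q_f$ is that of $a^2(B)$, to which only the real points of $B$ contribute. On an oval $O$ of $Z'$, the function $a^2$ does not change sign. It is negative precisely if $\pi^{-1}(O)$ is fixed by $s\circ\conj$. The degree of $B$ on $O$ is odd precisely if the real line bundle $M|_O$ is non-orientable, that is, if $\pi^{-1}(O)$ consists of one circle rather than two. So the sign of $a^2(B)$ is $(-1)^{c(f)}$.
\end{proof}

\section{Tropical curves, Galois structures and covers}\label{sec:trop}

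\begin{definition}
Let $k$ be a perfect field and $P$ a ramification datum over $k$. A \emph{tropical curve over $k$} is a connected graph $D$ with ends labelled by $P(\bar k)$, together with the following data.
\begin{itemize}
\item For each vertex $v$, a smooth projective connected curve $X_v$ over $\bar k$ with distinct marked points indexed by the flags at $v$, which is stable as a marked curve.
\item A continuous semilinear action of $G_k$ on $(D,(X_v))$ extending the action on $P(\bar k)$.
\end{itemize}
\end{definition}

Equivalently, $D$ is the decorated dual graph of a stable $P$-marked curve $X_0$ over $k$. The genus of $D$ is that of $X_0$. The action is allowed to reverse edges. For a flag $x$, let $T_x$ be the tangent line at the corresponding point. For an inner edge $e=\{x,x'\}$ put $N_e=T_x\otimes T_{x'}$.

The metric enters as follows. Let $R$ be a complete discrete valuation ring with residue field $k$ and fraction field $K$. Let $K^t$ be the maximal tamely ramified extension of $K$, and let $\mathfrak K=\gr K^t$ be the $\Q$-graded ring associated with the valuation. Its part of degree zero is $\bar k$, and each $y\in K^t$ has a leading term $[y]\in\mathfrak K$.

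Let $X$ be a marked curve over $K$ with \emph{stable reduction}. This means that $P$ extends to a finite \'etale $R$-scheme and $X$ to a stable marked curve $\mathcal X$ over $R$. The special fibre gives a tropical curve $D$. A node $e$ with local equation $uu'=y$ has the \emph{gluing parameter}
\[
\tau_e=[y]\,\partial_u\otimes\partial_{u'}\in N_e\otimes_{\bar k}\mathfrak K ,
\]
which does not depend on the coordinates. Its degree $\val\tau_e$ is the length of $e$. We call $(D,(\tau_e))$ the \emph{tropicalization} of $X$.

A \emph{tropical cover} $\varphi:C\to D$ is a harmonic map of degree $d$ from a connected graph with genus function, with edge weights $\omega(e)\geq1$, which satisfies the local Riemann--Hurwitz condition \cite[\S3]{MR}. The ends over $p$ have weights $\mu_p$, and they are numbered if $p$ is framed. We ignore the lengths in $C$, since they are determined by those in $D$. For a vertex $v$ of $C$, let $\mathcal H(\varphi,v)$ be the groupoid of connected covers $f_v:Y_v\to X_{\varphi(v)}$, \'etale outside the marked points, whose points over the marked points are labelled by the flags $x$ at $v$ and have ramification index $\omega(x)$. We use the notation $T_x$ and $N_e$ also for the curves $Y_v$.

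A \emph{root} at a flag $x$ of $C$ is a $\bar k$-line $T_x$ with an isomorphism $T_x^{\otimes\omega(x)}\cong T_{\varphi(x)}$. The leading coefficient of $f_v$ makes $T_xY_v$ a root. Roots at both flags of an inner edge $e$ determine the set
\[
S_e=\{\tau\in T_x\otimes T_{x'}\otimes\mathfrak K\text{ homogeneous}:\ \tau^{\otimes\omega(e)}=\tau_{\varphi(e)}\},
\]
which is a torsor under the $\omega(e)$-th roots of unity.

\begin{definition}\label{def:numerical}
Let $\Gamma\subset G_K$ be as before. A \emph{$\Gamma$-tropical cover} consists of a tropical cover $\varphi$, a continuous action of $\Gamma$ on $C$ which lifts the action on $D$ and preserves all decorations, and an isomorphism class $F$ of $\Gamma$-equivariant families of roots indexed by the flags of the inner edges of $C$.

Let $n_e$ be the number of points of $S_e$ fixed by the stabilizer $\Gamma_e$. Let $H(\varphi,v)$ be the weighted number of $\Gamma_v$-equivariant objects of $\mathcal H(\varphi,v)$ whose roots belong to the class prescribed by $F$. We set
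\[
m^\Gamma(\varphi,F)=\frac1{|\Aut_\Gamma(\varphi,F)|}\prod_{[e]}n_e\prod_{[v]}H(\varphi,v),
\]
where the products run over the $\Gamma$-orbits of inner edges and of vertices.
\end{definition}

\begin{remark}\label{rem:MR}
Take $K=\R((t))$ and let $\Gamma=\Z/2$ conjugate the coefficients of Puiseux series. For an algebraic family, $H^\Gamma(X)$ is the real Hurwitz number of $X_t$ for small $t>0$. On a pointwise fixed edge, the sign of $\tau_e$ is the identification of fixed points used in \cite{MR}. At a fixed flag there is one class of roots if $\omega$ is odd. If $\omega$ is even there are two, distinguished by the half-line of $\omega$-th powers. So $F$ is the map of the same name in \cite{MR}.

We have $n_e=\omega(e)$ for a conjugate pair of edges and $n_e=1$ for a fixed odd edge. For a fixed even edge, $n_e$ is $2$ if the half-lines match and $0$ otherwise. If no edge is reversed, $m^\Gamma$ is therefore the multiplicity of \cite{MR}.
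\end{remark}

Next we define multiplicities with values in forms. For an inner edge $e$ of $C$, put $\epsilon(e)=1$ if $\omega(e)$ is even and $\epsilon(e)=0$ otherwise. A \emph{labelling} $j$ assigns to each inner edge, and thereby to its two flags, an integer with
\[
-\omega(e)/2<j(e)\leq\omega(e)/2 .
\]
The function $\epsilon$ is a labelling, and $j\mapsto j^*=\epsilon-j$ is an involution on labellings. For $f_v\in\mathcal H(\varphi,v)$ set
\[
w_j(f_v)=\delta(f_v)\otimes\bigotimes_{x\text{ even end}}(\bar k\oplus T_x^*)\otimes\bigotimes_{x\text{ inner}}(T_x^*)^{\otimes j(x)},
\qquad V_j(\varphi,v)=\int_{\mathcal H(\varphi,v)}w_j ,
\]
where $x$ runs through the flags at $v$. By Lemma \ref{lem:q} there is a perfect $\bar k$-valued pairing between $w_j$ and $w_{j^*}$, hence between $V_j$ and $V_{j^*}$.

For an even inner edge $e=\{x,x'\}$, let $o_e$ be the line spanned by the orientations $[x,x']=-[x',x]$, each of which has square $1$. Let $o(\varphi)$ be the tensor product of these lines.

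\begin{definition}
The \emph{quadratic multiplicity} of a tropical cover $\varphi$ is
\[
m(\varphi)=\Big\la\frac{\prod_e(-1)^{\epsilon(e)}\omega(e)}{|\Aut\varphi|}\Big\ra\otimes
\Big(o(\varphi)\otimes\bigoplus_j\bigotimes_vV_j(\varphi,v)\Big)^{\Aut\varphi},
\]
with the product taken over inner edges. The group $G_k$ acts on $\bigoplus_{[\varphi]}m(\varphi)$. The resulting class $Q^\trop(D)\in\GW(k)$ is the \emph{tropical Hurwitz form}.
\end{definition}

In contrast to Definition \ref{def:numerical}, the gluing parameters do not appear here. If $D$ has no inner edge, then $Q^\trop(D)=Q(X_0)$.

\section{The correspondence theorem}\label{sec:corr}

We keep the notation $R,K,k$. Lifting forms to $R$ gives a ring homomorphism $\iota:\GW(k)\to\GW(K)$. For a uniformizer $t$, the rule $\la ut^i\ra\mapsto\la\bar u\ra$ defines a rank-preserving ring homomorphism $\rho$ with $\rho\circ\iota=\mathrm{id}$.

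\begin{theorem}\label{thm:corr}
Let $X$ be a marked curve over $K$ with stable reduction and tropicalization $D$.
\begin{enumerate}
\item[(a)] For every closed, topologically finitely generated $\Gamma\subset G_K$,
\[
H^\Gamma(X)=\sum m^\Gamma(\varphi,F),
\]
where the sum runs over the isomorphism classes of $\Gamma$-tropical covers of $D$.
\item[(b)] We have $Q(X)=\iota\,Q^\trop(D)$ in $\GW(K)$.
\end{enumerate}
\end{theorem}

We need a variant of Springer's theorem. A \emph{norm} on a $K^t$-vector space $V$ is a function of the shape $\alpha(\sum c_ix_i)=\min(\val c_i+\alpha_i)$ for some basis $(x_i)$ and $\alpha_i\in\Q$. It defines a graded $\mathfrak K$-module $\gr V$. A norm is \emph{compatible} with a form if $\val(x,x')\geq\alpha(x)+\alpha(x')$ for all $x,x'$ and the induced form on $\gr V$ is non-degenerate.

\begin{lemma}\label{lem:graded}
Let $V,V'$ be forms over $K$ whose extensions to $K^t$ carry compatible $G_K$-invariant norms. If the associated graded forms admit a $G_K$-equivariant isometry of degree zero, then $V\cong V'$.
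\end{lemma}

\begin{proof}
Lift the isometry to a norm-preserving linear map $g$. It is defined over a finite tame Galois extension $K'/K$. By tameness there is an integral $c\in K'$ of trace $1$. All conjugates of $g$ induce the same graded map, and hence so does $g'=\sum_\sigma\sigma(cg)$, which is defined over $K$.

Write $(g'x,g'x')=((1+\eta)x,x')$ with $\eta$ self-adjoint. Since the graded form is non-degenerate and preserved, $\eta$ strictly increases $\alpha$. As $2$ is a unit, the series $(1+\eta)^{-1/2}$ converges, and $g'(1+\eta)^{-1/2}$ is an isometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
The first step describes the covers and proves (a). The second determines the leading term of a weight, and the third sums over all gluings.

\emph{Step 1.}
We use the following form of the tame lifting theorem (\cite{Sa,We}; see \cite[\S7]{ABBR} for the automorphisms). Consider a cover of $X_{\bar K}$, \'etale outside $P$, whose monodromy group has order invertible in $k$. It is defined over the fraction field of a finite tame extension $R'$ of $R$, for which the normalization $\mathcal Y$ of $\mathcal X_{R'}$ in the cover is admissible. This means that $\mathcal Y$ is nodal and that $\mathcal Y\to\mathcal X_{R'}$ is \'etale away from the marked sections and the nodes, has the form $u\mapsto u^\omega$ along the marked sections, and has the form
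\[
\{uu'=y\}\longrightarrow\{zz'=y^\omega\},\qquad z=u^\omega,\quad z'=u'^\omega
\]
at the nodes. Conversely, the lifts of a given admissible cover of the geometric special fibre have no automorphisms inducing the identity on it. They correspond bijectively to the choices, at each node of the source, of a root $y$ of the smoothing parameter of the image node.

Such a root is determined by its leading term. So taking special fibres and gluing parameters is an equivalence from $\mathcal H(X)$ to the groupoid of triples
\begin{equation}\label{eq:triple}
\big(\varphi,\ (f_v)\in\textstyle\prod_v\mathcal H(\varphi,v),\ \tau\in\prod_eS_e\big).
\end{equation}
This functor involves no choices and is therefore $G_K$-equivariant.

It follows that $H^\Gamma(X)$ is the weighted number of $\Gamma$-equivariant triples. We count them along the functor to $\Gamma$-tropical covers. Over $(\varphi,F)$, an equivariant family $(f_v)$ inducing $F$ is the same as one $\Gamma_v$-equivariant $f_v$ with the prescribed roots for each orbit of vertices. For every such family there are $\prod_{[e]}n_e$ invariant choices of $\tau$. This proves (a).

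\emph{Step 2.}
Let $f$ correspond to the triple \eqref{eq:triple}. The monodromy group of $Z\to X$ is a subquotient of $S_d$. After enlarging $R'$, we therefore have an admissible model $\mathcal Z$, and we may assume that all nodes and branches are rational. Over the smooth unmarked locus of $\mathcal X$, it is the complement of the diagonal in $\mathcal Y\times_{\mathcal X}\mathcal Y$. Hence the normalization of its special fibre is the curve $Z$ associated with $f_0=\coprod_vf_v$.

Over a point $(e,e)$, the branches of $\mathcal Z$ are the graphs of $(u,u')\mapsto(\zeta u,\zeta^{-1}u')$, and again $s$ inverts $\zeta$. So $s$ fixes exactly one node for each even inner edge $e$. This node has the equation $uu'=y_e$, and $s(u,u')=(-u,-u')$. On $\mathcal Z/s$, the sheaf of anti-invariant functions is invertible except at the images of these nodes, where it is generated by $u$ and $u'$.

As in the compactification of spin curves \cite{Co}, we blow up the ideal $(u^2,y_e)$ at each of these points. The two charts are
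\[
u^2\cdot(u'/u)=y_e\qquad\text{and}\qquad u'^2\cdot(u/u')=y_e .
\]
We obtain a nodal curve over $R'$ with one new component $L_e\cong\PP^1$ for each even inner edge. The anti-invariant functions generate a line bundle $\mathcal L$ extending $M$, with generator $u$ on the first chart and $u'$ on the second. On the normalizations of the old components, $\mathcal L$ is the bundle $M$ of $f_0$. On $L_e$ it is $\mathcal O(1)$, and its space of sections is the cotangent space $T_x^*\oplus T_{x'}^*$ of the node, with basis $u,u'$.

For linear forms $a,b$, the rule $\la a,b\ra\mapsto a\wedge b$ respects the defining relations. It identifies $\la\mathcal O(1),\mathcal O(1)\ra$ with $\bigwedge^2(T_x^*\oplus T_{x'}^*)=o_e\otimes N_e^*$. Restricting symbols to components and using Lemma \ref{lem:q}, we see that the lattice $\la\mathcal L,\mathcal L\ra\subset\delta(f)$ has the reduction
\[
\bigotimes_v\delta(f_v)\otimes\bigotimes_{e\text{ even}}(o_e\otimes N_e^*).
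\]

To evaluate $q_f$, choose rational sections $a,b$ of $\mathcal L$ whose divisors are flat, disjoint, and avoid the nodes and the closure of $\pi(E)$. Let $a_0,b_0$ and $a_e,b_e$ be their restrictions to the old components and to $L_e$. On the old components, $a^2$ reduces to $a_0^2$. On $L_e$, the function $a^2/y_e$ reduces to $a_e^2/(uu')$, and $B$ has degree one. Let $\beta$ be the value of $b_e/u$ at $u'=0$, and $\beta'$ the value of $b_e/u'$ at $u=0$. Then $db_0$ equals $\beta\,du$ and $\beta'du'$ on the two branches. These factors occur in the denominator of $q_{f_0}$ but not in that of $q_f$. The leading term of $q_f(\la a,b\ra)$ is therefore
\[
q_{f_0}(\la a_0,b_0\ra)\otimes\bigotimes_{e\text{ even}}[y_e]\,r(a_e,b_e)\,du\otimes du',
\qquad r(a_e,b_e)=\beta\beta'\,\frac{a_e^2}{uu'}(\operatorname{div}b_e).
\]
Weil reciprocity shows, as in Lemma \ref{lem:q}, that $r$ is a quadratic function of the symbol $\la a_e,b_e\ra$. So it suffices to evaluate it on $a_e=\gamma u+\gamma'u'$ and $b_e=\beta u+\beta'u'$. The zero of $b_e$ is $(\beta':-\beta)$, which gives $r=-(\gamma\beta'-\gamma'\beta)^2$. In other words, an even inner edge contributes the quadratic map
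\begin{equation}\label{eq:node}
du\wedge du'\longmapsto-[y_e]\,du\otimes du' .
\end{equation}

Put $W_j=o(\varphi)\otimes\bigotimes_vw_j(f_v)$. The lattice $\la\mathcal L,\mathcal L\ra$ and the cotangent lines along the marked sections of $\mathcal Y$ give a canonical lattice in $w(f)$ with reduction $W_\epsilon$. Give $w(f)$ the norm for which a basis of this lattice has value $\frac12\sum_e\epsilon(e)\val\tau_e$. The natural pairing of $W_\epsilon$ with itself takes values in $\bigotimes_{e\text{ even}}N_e^*$. By \eqref{eq:node}, the norm is compatible, and
\begin{equation}\label{eq:gr}
\gr w(f)=W_\epsilon\otimes\mathfrak K,\quad\text{with this pairing evaluated on }\bigotimes_{e\text{ even}}(-\tau_e).
\end{equation}

\emph{Step 3.}
Fix $\varphi$ and $(f_v)$, and write $f_\tau$ for the cover with gluing parameters $\tau$. We have $W_j=W_\epsilon\otimes\bigotimes_e(N_e^*)^{\otimes(j(e)-\epsilon(e))}$. Evaluating the second factor on $\tau$ gives a map
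\[
\Phi:\bigoplus_jW_j\otimes\mathfrak K\longrightarrow\bigoplus_{\tau\in\prod S_e}\gr w(f_\tau),\qquad x\otimes\xi\longmapsto(\xi(\tau)x)_\tau .
\]
It has degree zero if $W_j$ is placed in degree
\[
\deg j=\sum_e\big(j(e)-\epsilon(e)/2\big)\val\tau_e .
\]

Take $x\in W_j$ and $x'\in W_{j'}$. By \eqref{eq:gr}, $(\Phi x,\Phi x')$ is the sum over $\tau$ of a monomial with exponent $j(e)+j'(e)-\epsilon(e)$ in $\tau_e$. This exponent has absolute value less than $\omega(e)$. Since $S_e$ is a torsor under the $\omega(e)$-th roots of unity, the sum vanishes unless all exponents are zero, which means $j'=j^*$. In that case
\[
(\Phi x,\Phi x')=\prod_e(-1)^{\epsilon(e)}\omega(e)\cdot(x,x').
\]
Equip the source of $\Phi$ with this non-degenerate form. Since source and target have the same rank, $\Phi$ is an isometry.

Now integrate over the groupoid of pairs $(\varphi,(f_v))$. By averaging, taking invariants commutes with $\gr$. As $\Phi$ is canonical, we obtain a $G_K$-equivariant isometry
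\[
Q^\trop(D)\otimes_k\mathfrak K\cong\gr\big(Q(X)\otimes_KK^t\big).
\]
The grading of $Q^\trop(D)$ by $\deg j$ is defined over $k$, and $\deg j^*=-\deg j$. Lift this graded form to $R$, by lifting the part of degree zero and each dual pair of the remaining parts. This represents $\iota\,Q^\trop(D)$ by a form with a compatible invariant norm, whose associated graded form is the left hand side. Lemma \ref{lem:graded} now gives (b).
\end{proof}

Without the weights, the exponent in Step 3 would be $j(e)+j'(e)$. The label $\omega(e)/2$ would then pair with itself, with a value proportional to $\tau_{\varphi(e)}$. This is the source of the dependence of real Hurwitz numbers on the branch points, and the factor $y_e$ in \eqref{eq:node} removes it.

\section{Independence of the branch points and of the target}\label{sec:inv}

\begin{theorem}\label{thm:inv}
Let $K$ be any field of characteristic $0$ or greater than $d$. Let $X,X'$ be marked curves over $K$ with the same genus $h$ and the same ramification datum $P$.
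\begin{enumerate}
\item[(a)] If both curves are $\PP^1$, with arbitrary embeddings of $P$, then $Q(X)=Q(X')$.
\item[(b)] If $h\geq1$, then $Q(X)-Q(X')$ is a torsion element of $I^3(K)$. In particular, $Q(X)=Q(X')$ if $K$ is finite, local, global or real closed.
\end{enumerate}
\end{theorem}

Passing to the perfect closure does not change $\GW(K)$, since it preserves square classes and is a union of extensions of odd degree. So we assume that $K$ is perfect.

\begin{proof}[Proof of (a)]
An embedding of $P=\operatorname{Spec}A$ in $\PP^1$ is given by an element of $A^2$. Linear interpolation between the two embeddings gives a marked line over $K(t)$ which specializes to $X$ at $t=0$ and to $X'$ at $t=1$. Let $Q_t$ be its Hurwitz form.

Stable $P$-marked curves of genus zero have a proper fine moduli scheme. Hence our line has stable reduction over the completion at each closed point of $\mathbb A^1_K$. By Theorem \ref{thm:corr}(b), all second residues of $Q_t$ vanish. Milnor's exact sequence
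\[
0\to W(K)\to W(K(t))\to\bigoplus_{x\in\mathbb A^1_K\text{ closed}}W(K(x))
\]
shows that $Q_t$ comes from a class in $\GW(K)$. Applying Theorem \ref{thm:corr}(b) at $t=0$ and $t=1$ identifies this class with $Q(X)$ and with $Q(X')$.
\end{proof}

For (b) we use two lemmas. In characteristic $0$, let $\MM\subset\Mb$ be the $K$-stacks of smooth and of stable $P$-marked curves of genus $h$. They are twists of $\MM_{h,n}\subset\Mb_{h,n}$ by a permutation action on the markings. Over $\MM$, the covers form a proper \'etale stack, the curves $Z$ form a smooth family, and $\delta$ and $q$ are defined in families. Thus the Hurwitz forms are the fibres of a vector bundle $\mathcal Q$ on $\MM$ with a non-degenerate form.

\begin{lemma}\label{lem:real}
For $K=\R$ and any $h\geq0$, the forms $Q(X)$ and $Q(X')$ have the same signature.
\end{lemma}

\begin{proof}
The signature is locally constant in real families of smooth marked curves. Consider a real one-parameter family with a stable nodal fibre at $t=0$. By Theorem \ref{thm:corr}(b), its form over $\R((t))$ comes from $\R$. So the signature is the same for small $t>0$ and small $t<0$.

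We may therefore pinch an invariant circle, provided the result is stable, and smooth the node in the other way. We use the following moves, as in the proof that the moduli space of stable real curves is connected \cite{Sep}. Let $\Sigma=X(\C)/\conj$.
\begin{itemize}
\item If $X(\R)=\emptyset$, pinch the preimage of a one-sided simple closed curve in $\Sigma$. This creates an oval.
\item If there are several ovals, pinch the preimage of an arc joining two of them. This merges the two.
\item If there is one oval, $\Sigma$ is orientable and $h>0$, pinch the preimage of a non-separating arc. This reglues $\Sigma$ along the arc with a half twist. The result is non-orientable and still has one boundary circle.
\item If $h>0$, let two adjacent real marked points pass through each other.
\end{itemize}
For $h=0$, the first move reduces the claim to (a). For $h>0$, we reach a curve with non-orientable $\Sigma$, one oval, and the real marked points in any prescribed cyclic order. These conditions determine the topological type of the marked real curve, and the curves of a given type form a connected family \cite{Na}.
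\end{proof}

\begin{lemma}\label{lem:brauer}
Over an algebraically closed field of characteristic $0$, the group $\Br(\Mb_{h,n})$ has no $2$-torsion for $h\geq1$.
\end{lemma}

\begin{proof}
Bartling and Ito \cite[Theorem 1.1]{BI} show that the group vanishes if $h\geq4$, if $n=0$, and if $h=1$ and $n\leq6$. (They work over $\bar\Q$. By base change the choice of the field does not matter.) For the remaining cases we use that the Brauer group of a smooth Deligne--Mumford stack injects into that of a dense open substack, and is unchanged by removing a closed substack of codimension at least two \cite[\S2]{BI}.

Let $n=2$. For $h=3$ consider the affine space of quartic equations vanishing at two fixed points of $\PP^2$. For $h=2$ consider the space $\mathbb A^7$ of curves
\[
y^2=a^2+c_1x+\dots+c_5x^5+b^2x^6,
\]
marked at $(0,a)$ and $(\infty,b)$. In both cases, the members which are worse than nodal or singular at a marked point have codimension at least two. Their complement has trivial Brauer group and maps to $\Mb_{h,2}$. This map has a section over a dense open substack, because the generic two-pointed curve can be written in the given form over its field of definition. So $\Br(\Mb_{h,2})=0$. The case $n=1$ follows since the forgetful map has a section.

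Now let $n\geq3$ and let $\theta$ be a $2$-torsion class. Let $\mathcal C\to\MM_{h,1}$ be the universal curve. Outside codimension two, the fibre power $\mathcal C^{n-1}$ is an open substack of $\Mb_{h,n}$. So $\theta$ extends to $\mathcal C^{n-1}$, and it lifts to $H^2(\mathcal C^{n-1},\Z/2)$. The commuting idempotents which move the $i$-th point to the first one split this group into the summands
\[
H^2(\MM_{h,1},\mathcal R^{\otimes J}),\qquad J\subset\{2,\ldots,n\}.
\]
Here $\mathcal R$ is the complex computing the reduced cohomology of the fibres of $\mathcal C$. It lives in degrees $1$ and $2$, so the summands with $|J|\geq3$ vanish.

For $|J|=2$, the summand consists of the $\mathrm{Sp}_{2h}(\mathbb F_2)$-invariants in $H^1\otimes H^1$. It is spanned by the $J$-component of the class of a diagonal, and so maps to zero in the Brauer group. The components with $|J|\leq1$ are determined by the restrictions of $\theta$ to the coordinate copies of $\mathcal C$. These restrictions vanish, because they come from $\Mb_{h,2}$, mapped to $\Mb_{h,n}$ by attaching a fixed rational tail at the first point. Hence $\theta=0$.
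\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}(b)]
In positive characteristic, lift $P$, $X$ and $X'$ to the Witt vectors of $K$. Theorem \ref{thm:corr}(b) and the retraction $\rho$ reduce the claim to characteristic $0$. There we may assume that $K$ is finitely generated.

The rank of $\mathcal Q$ is constant. Its discriminant and its Hasse invariant are classes $w_i\in H^i(\MM,\Z/2)$, $i=1,2$ \cite{EKV}. They have residues in $H^{i-1}(\Delta,\Z/2)$, where $\Delta$ is the smooth part of the boundary. Write $\Mb=[U/\mathrm{GL}_N]$ with $U$ a smooth scheme. Since $\mathrm{GL}_N$ is connected, the residues are detected at the generic points of the preimage of $\Delta$ in $U$. They vanish by Theorem \ref{thm:corr}(b), applied to the completed local rings of $U$ at these points. By the Gysin sequence and purity, $w_1$ and the Brauer class $\theta$ of $w_2$ extend to $\Mb$.

The stack $\Mb_{\bar K}$ is simply connected \cite[Proposition 1.1]{BP}, so $w_1$ comes from $K$. By Lemma \ref{lem:brauer}, $\theta$ lies in the middle term of the exact sequence
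\[
\Br(K)\to\ker\big(\Br(\Mb)\to\Br(\Mb_{\bar K})\big)\to H^1(K,\Pic\Mb_{\bar K}).
\]
By \cite[Theorem B]{FV}, the Picard group is free on $\lambda$, the $\psi_i$ and the boundary divisors, where one omits $\delta_{\mathrm{irr}}$ for $h=2$, and both $\delta_{\mathrm{irr}}$ and the $\psi_i$ for $h=1$. The group $G_K$ permutes this basis. Hence the last term vanishes, and $\theta$ comes from $K$.

Thus $Q(X)$ and $Q(X')$ have the same rank, discriminant and Hasse invariant. By Merkurjev's theorem, their difference lies in $I^3(K)$. By Lemma \ref{lem:real}, it has signature zero at every ordering induced by an embedding $K\subset\R$. Such orderings are dense among all orderings of a finitely generated field. So all signatures vanish, and the difference is torsion by Pfister's local-global principle. Finally, $I^3(K)$ is torsion-free for the fields listed in the statement.
\end{proof}

\begin{corollary}\label{cor:any}
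Let $X$ be a marked curve over a perfect field $K$, and let $D$ be any tropical curve over $K$ with the same genus $h$ and the same ramification datum. Then
\[
Q(X)=Q^\trop(D)\quad\text{in }\GW(K)
\]
in each of the following cases:
\begin{itemize}
\item $h\geq1$ and $I^3(K)$ is torsion-free;
\item $X=\PP^1$ and the stable curve belonging to $D$ has a smooth $K$-point.
\end{itemize}
\end{corollary}

\begin{proof}
Smooth the stable curve over $K[[t]]$. In the second case the generic fibre has a rational point by Hensel's lemma, so it is $\PP^1$. The Hurwitz form of the generic fibre is $\iota\,Q^\trop(D)$. Compare it with $Q(X_{K((t))})=\iota\,Q(X)$ by Theorem \ref{thm:inv}, and apply $\rho$.
\end{proof}

The corollary applies to $K=\Q_p$ for every prime, including $p\leq d$, and it makes no assumption on the reduction of $X$.

For a real marked curve put
\[
S(X)=\sum_f\frac{(-1)^{c(f)}}{|\Aut_\R f|},
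\]
summed over the real covers without folds. For a tropical cover with an involution and a fixed vertex $v$, define $S(\varphi,v)$ in the same way from $\mathcal H(\varphi,v)$. For any vertex, let $H^\C(\varphi,v)$ be the weighted number of objects of $\mathcal H(\varphi,v)$.

\begin{corollary}\label{cor:real}
The number $S(X)$ depends only on the genus of $X$, the profiles of the real branch points and the profiles of the conjugate pairs of branch points. For any tropical curve $D$ over $\R$ with these data,
\[
S(X)=\sum_\varphi\frac1{|\Aut_\R\varphi|}\prod_{\{e,\bar e\}}\omega(e)\prod_{\{v,\bar v\}}H^\C(\varphi,v)\prod_{v=\bar v}S(\varphi,v).
\]
The sum runs over the tropical covers with a compatible involution which leaves no edge of even weight invariant. The first two products run over conjugate pairs of distinct inner edges and of distinct vertices.

In particular $H^\R(X)\geq|S(X)|$. If $P$ has no real point, this bound is attained by the targets without real points.
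\end{corollary}

\begin{proof}
Add a conjugate pair of framed points. This removes all automorphisms, and each real cover has $d!$ real framings. Conjugate pairs of covers contribute hyperbolic forms. By Proposition \ref{prop:sign}, the new Hurwitz form has signature $d!\,2^{\nu/2}S(X)$. The invariance now follows from Lemma \ref{lem:real}.

So we may replace $X$ by a smoothing of $D$ and count equivariant triples \eqref{eq:triple} as in Remark \ref{rem:MR}. Folds correspond to invariant even ends. The sign $(-1)^{c(f)}$ is the sign of $q_f$, and hence of its leading term. If an even inner edge $e$ is invariant, then by \eqref{eq:node} the gluings $\tau_e$ and $-\tau_e$ have opposite signs and cancel. Otherwise the sign is $\prod_{v=\bar v}(-1)^{c(f_v)}$, because conjugate pairs of vertices and edges contribute norms from $\C$. In this case $F$ is unique, and $n_e=1$ for the invariant edges. This gives the formula.

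If $X(\R)=\emptyset$, there are no folds and $c(f)=0$ for all $f$, so $S(X)=H^\R(X)$.
\end{proof}

\begin{remark}\label{rem:forced}
Suppose that the profile of a real branch point $p$ has an odd number of even parts. Then $S(X)=0$ by Remark \ref{rem:basic}. For $h\geq1$, every invariant signed count vanishes in this situation. Indeed, the number of real sheets changes by $2$ modulo $4$ when one passes $p$. So there is no real cover at all if $p$ is the only branch point on its oval.
\end{remark}

\begin{example}
We revisit the final example of \cite{MR}. It has profiles $(3,1,1)$ over $0$ and $(5)$ over $\infty$, and two simple branch points $x_1,x_2$. Let $\val x_1>\val x_2$. There are two tropical covers, with weights $(3,2)$ and $(4,1)$ over the inner edge. The first has a single lift, which is therefore rational.

The second is glued from $cz^3(z-1)$ and $cz^4(1-yz)$, where $y$ is the gluing parameter of the edge of weight $4$. Their critical values are $x_1=-27c/256$ and $x_2=256c/(3125y^4)$. Hence $y^{-4}=-3^35^5x_2/(2^{16}x_1)$ to leading order. For $K=\Q_p$ with $p>5$, Theorem \ref{thm:corr}(a) gives
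\[
1+\#\{u\in K: u^4=-135\,x_2/x_1\}
\]
covers over $K$. The values $1$, $3$ and $5$ all occur as $p$ varies. Over the real Puiseux series, the same formula gives the values $1$ and $3$ found in \cite{MR}.
\end{example}

\begin{example}
Let $X$ be the elliptic curve $y^2=g(x)=(x-e_1)(x-e_2)(x-e_3)$, marked at the origin, and consider unramified double covers. Here $Z=Y$ and $Z'=X$. For the cover $a^2=x-e_1$ take $b=ay/((x-e_1)(x-e_3))$. The element $(e_1-e_3)\la a,b\ra$ is defined over $K(e_1)$, and $q_f$ takes on it the value
\[
(e_1-e_3)^2\,\frac{e_2-e_1}{e_3-e_1}=g'(e_1).
\]
Put $A=K[x]/(g)$. Euler's identities $\Tr_{A/K}(x^i/g')=0,0,1$ for $i=0,1,2$ give
\[
Q(X)=\la2\ra\Tr_{A/K}\la g'\ra=\la2\ra+\mathbb H .
\]
This does not depend on $X$, whereas the unweighted trace form of $A$ remembers the discriminant of $g$.

On the tropical side, let $D$ be a vertex of genus zero with a loop and one end. The connected double cover of the loop contributes $\la2\ra$. The cover with one edge of weight $2$ has the two labellings $j=0$ and $j=1$. They are dual to each other and contribute $\mathbb H$.
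\end{example}

\begin{thebibliography}{KLSW}
\bibitem[APR]{APR} R.~Adin, A.~Postnikov, Y.~Roichman, \emph{Combinatorial Gelfand models}, J. Algebra 320 (2008).
\bibitem[ABBR]{ABBR} O.~Amini, M.~Baker, E.~Brugall\'e, J.~Rabinoff, \emph{Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta}, Res. Math. Sci. 2 (2015), arXiv:1303.4812.
\bibitem[BI]{BI} S.~Bartling, K.~Ito, \emph{Vanishing of Brauer groups of moduli stacks of stable curves}, arXiv:2412.20435.
\bibitem[BBM]{BBM} B.~Bertrand, E.~Brugall\'e, G.~Mikhalkin, \emph{Tropical open Hurwitz numbers}, Rend. Semin. Mat. Univ. Padova 125 (2011).
\bibitem[BP]{BP} M.~Boggi, M.~Pikaart, \emph{Galois covers of moduli of curves}, Compositio Math. 120 (2000).
\bibitem[BRW]{BRW} E.~Brugall\'e, J.~Rau, K.~Wickelgren, \emph{Welschinger--Witt invariants}, arXiv:2509.04172.
\bibitem[CJM]{CJM} R.~Cavalieri, P.~Johnson, H.~Markwig, \emph{Tropical Hurwitz numbers}, J. Algebraic Combin. 32 (2010).
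\bibitem[CMR]{CMR} R.~Cavalieri, H.~Markwig, D.~Ranganathan, \emph{Tropicalizing the space of admissible covers}, Math. Ann. 364 (2016).
\bibitem[Co]{Co} M.~Cornalba, \emph{Moduli of curves and theta-characteristics}, in: Lectures on Riemann surfaces (Trieste, 1987), World Scientific, 1989.
\bibitem[De]{De} P.~Deligne, \emph{Le d\'eterminant de la cohomologie}, Contemp. Math. 67 (1987).
\bibitem[DW]{DW} R.~Dijkgraaf, E.~Witten, \emph{Topological gauge theories and group cohomology}, Comm. Math. Phys. 129 (1990).
\bibitem[ER]{ER} B.~El Hilany, J.~Rau, \emph{Signed counts of real simple rational functions}, arXiv:1712.05639.
\bibitem[EKV]{EKV} H.~Esnault, B.~Kahn, E.~Viehweg, \emph{Coverings with odd ramification and Stiefel--Whitney classes}, J. Reine Angew. Math. 441 (1993).
\bibitem[FV]{FV} R.~Fringuelli, F.~Viviani, \emph{On the Picard group scheme of the moduli stack of stable pointed curves}, arXiv:2005.06920.
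\bibitem[GI]{GI} P.~Georgieva, E.-N.~Ionel, \emph{A Klein TQFT: the local Real Gromov--Witten theory of curves}, arXiv:1812.02505.
\bibitem[Gu]{Gu} T.~Guidoni, \emph{Signed Real Hurwitz numbers}, arXiv:2311.16032.
\bibitem[IRS]{IRS} N.~Inglis, R.~Richardson, J.~Saxl, \emph{An explicit model for the complex representations of $S_n$}, Arch. Math. 54 (1990).
\bibitem[IZ]{IZ} I.~Itenberg, D.~Zvonkine, \emph{Hurwitz numbers for real polynomials}, Comment. Math. Helv. 93 (2018).
\bibitem[JP]{JP} A.~Jaramillo Puentes, S.~Pauli, \emph{A quadratically enriched correspondence theorem}, preprint, 2023.
\bibitem[KLSW]{KLSW} J.~Kass, M.~Levine, J.~Solomon, K.~Wickelgren, \emph{A quadratically enriched count of rational curves}, arXiv:2307.01936.
\bibitem[Lam]{Lam} T.~Y.~Lam, \emph{Introduction to quadratic forms over fields}, Amer. Math. Soc., 2005.
\bibitem[Le]{Le} M.~Levine, \emph{Toward an algebraic theory of Welschinger invariants}, arXiv:1808.02238.
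\bibitem[MR]{MR} H.~Markwig, J.~Rau, \emph{Tropical real Hurwitz numbers}, Math. Z. 281 (2015), arXiv:1412.4235.
\bibitem[Na]{Na} S.~Natanzon, \emph{Moduli of Riemann surfaces, real algebraic curves, and their superanalogs}, Amer. Math. Soc., 2004.
\bibitem[Sa]{Sa} M.~Sa\"idi, \emph{Rev\^etements mod\'er\'es et groupe fondamental de graphe de groupes}, Compositio Math. 107 (1997).
\bibitem[Sep]{Sep} M.~Sepp\"al\"a, \emph{Moduli spaces of stable real algebraic curves}, Ann. Sci. \'Ecole Norm. Sup. 24 (1991).
\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Rev\^etements \`a ramification impaire et th\^eta-caract\'eristiques}, C. R. Acad. Sci. Paris 311 (1990).
\bibitem[We]{We} S.~Wewers, \emph{Deformation of tame admissible covers of curves}, in: Aspects of Galois theory, London Math. Soc. Lecture Note Ser. 256, 1999.
\end{thebibliography}

\end{document}
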